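\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Refa}{\operatorname{Ref}_{a}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\LocDer}{LocDer}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\AID}{AID}

\begin{document}

\title{A short proof that local derivations form a Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hao and Chen that the
reflexive hull of a Lie algebra $E$ of complex matrices is a Lie algebra. It
rests on one observation: an element of the hull that annihilates a vector $v$
maps $Ev$ into itself. We also recover their results on local derivations,
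almost inner derivations and invertible operators, and show that the theorem
fails in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The derivations of an algebra are its infinitesimal automorphisms, and they
form a Lie algebra. It is natural to ask how much of this structure survives
for maps that resemble a derivation only at one element at a time. Two classes
of such maps concern us here: local derivations and almost inner derivations.

A \emph{local derivation} of an algebra $A$ is a linear map
$\Delta\colon A\to A$ with
\[
\Delta(x)\in\{D(x)\mid D\in\Der(A)\}\qquad(x\in A).
\]
The notion goes back to Kadison~\cite{Kadison} and to Larson and
Sourour~\cite{LS}. Ayupov, Elduque and Kudaybergenov~\cite{AEK} asked, among
other things, whether the space $\LocDer(A)$ of these maps is closed under
commutators when $A$ is finite-dimensional.

An \emph{almost inner derivation} of a Lie algebra $L$ is a derivation $D$ with
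\[
D(x)\in[L,x]\qquad(x\in L).
\]
Such maps were first used by Gordon and Wilson~\cite{GW}. Burde, Dekimpe and
Verbeke~\cite{BDV} conjectured that they form an ideal $\AID(L)$ of $\Der(L)$.
The nilpotent case is due to Kunyavskii and Ostapenko~\cite{KO}, and the
finite-dimensional case in characteristic zero to Serganova and
Vaintrob~\cite{SV}.

Hao and Chen~\cite{HC} treated both questions through the algebraic reflexive
hull $\Refa(E)$ of an operator space $E$, a notion studied by
Hadwin~\cite{Hadwin} and Larson~\cite{Larson}. Their main theorem
\cite[Theorem~2.7]{HC} says that the hull of a Lie algebra of operators is a
Lie algebra. Their proof is the only one we know in the literature. It starts
from the invariance of the hull under conjugations preserving $E$, and deduces
that the normalizer of $E$ normalizes the hull. It then applies this to two
auxiliary commutators and assembles $[f,g]v$ from three vectors.

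Our purpose is to prove the same theorem with less. We use a single statement
about one operator and one vector:
\[
h\in\Refa(E),\quad hv=0\quad\Longrightarrow\quad h(Ev)\subseteq Ev.
\]
It allows us to compute a product $fgv$, modulo $Ev$, as if $f$ and $g$
belonged to $E$, and the theorem follows at once. No invariance property of
the hull, no normalizer and no auxiliary commutator with $f$ or $g$ is needed.
The whole proof consists of Lemma~\ref{lem:key} and Theorem~\ref{thm:main},
and it quotes no outside result.

The gain is in economy, and two ingredients come from earlier work. One is the
choice of elements of $E$ that match $f$ and $g$ at $v$, which is made in
\cite{HC} and in the proof that $\AID(L)$ is a subalgebra \cite{BDV,SV}. The
other is the exponential of an element of $E$, used in \cite{HC}; the
automorphism group plays the same role in \cite{SV}. Some use of
characteristic zero is unavoidable, as Remark~\ref{rem:p} shows.

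We also show that the ideal theorem of \cite{HC} is a formal consequence of
the main theorem, and we shorten the proof of their theorem on invertible
operators. Neither is needed for the main proof.

Except in Remark~\ref{rem:p}, vector spaces and algebras are complex and
finite-dimensional. Algebras need not be associative.

\section{Structure of reflexive hulls and applications}

\subsection{Reflexive hulls}

\begin{defn}[\cite{Larson}]
For a linear subspace $E\subseteq\End(V)$ and $v\in V$, put
$Ev=\{cv\mid c\in E\}$. The \emph{algebraic reflexive hull} of $E$ is
\[
\Refa(E)=\{f\in\End(V)\mid fv\in Ev\text{ for every }v\in V\}.
\]
\end{defn}

\begin{rem}
Each $Ev$ is a linear subspace of $V$, so $\Refa(E)$ is a linear subspace of
$\End(V)$ containing $E$. As observed in \cite{HC}, the two definitions in the
introduction read
\[
\LocDer(A)=\Refa(\Der(A)),\qquad \AID(L)=\Der(L)\cap\Refa(\Inn(L)).
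\]
\end{rem}

\begin{lem}\label{lem:key}
Let $E\subseteq\End(V)$ be a Lie subalgebra and let $v\in V$. If
$h\in\Refa(E)$ and $hv=0$, then $h(Ev)\subseteq Ev$.
\end{lem}

\begin{proof}
Let $b,c\in E$. The derivative of $e^{-tb}ce^{tb}$ is $e^{-tb}[c,b]e^{tb}$,
so its Taylor series is
\[
e^{-tb}ce^{tb}=c+t[c,b]+\tfrac{t^2}{2!}[[c,b],b]+\cdots\ \in E.
\]
For each $t$, some $c\in E$ agrees with $h$ at the vector $e^{tb}v$. Hence
$Ev$ contains
\[
e^{-tb}he^{tb}v=t\,hbv+O(t^2),
\]
where the expansion uses $hv=0$. Divide by $t$ and let $t\to0$. Since $Ev$ is
closed, $hbv\in Ev$.
\end{proof}

\subsection{Applications to local derivations}

\begin{thm}[{\cite[Theorem~2.7]{HC}}]\label{thm:main}
For every Lie subalgebra $E\subseteq\End(V)$, the hull $\Refa(E)$ is a Lie
subalgebra of $\End(V)$.
\end{thm}

\begin{proof}
Given $f,g\in\Refa(E)$ and $v\in V$, choose $a,b\in E$ with $av=fv$ and
$bv=gv$. By Lemma~\ref{lem:key}, $f-a$ maps $gv\in Ev$ into $Ev$, so
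\begin{equation}\label{eq:product}
fgv\equiv agv=abv\pmod{Ev}.
\end{equation}
By symmetry $gfv\equiv bav$. Therefore $[f,g]v\equiv[a,b]v\equiv0\pmod{Ev}$.
\end{proof}

Taking $E=\Der(A)$ gives the answer, due to Hao and Chen, to the question on
local derivations in \cite{AEK}.

\begin{thm}[{\cite[Theorems~2.8 and~2.11]{HC}}]
The local derivations of an algebra form a Lie algebra under the commutator.
The same holds for a vector space with any family of multilinear operations.
\end{thm}

\begin{rem}
A congruence equivalent to \eqref{eq:product} occurs inside the proof in
\cite{HC}, where it is drawn from the normalizer lemma. Lemma~\ref{lem:key} is
modelled on the classical observation of Flanders~\cite{Flanders} that, in a
linear space of complex matrices, every member maps the kernel of a member of
maximal rank into its image. Here the relevant maps are the evaluations
$h\mapsto hw$ on $\Refa(E)$. Their rank need not be maximal at $w=v$, but it
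is constant along the curve $w=e^{tb}v$.
\end{rem}

\begin{rem}
Differential geometry gives a second proof, which explains the first but needs
more background. Let $G\subseteq\operatorname{GL}(V)$ be the connected Lie
subgroup with Lie algebra $E$. Each $G$-orbit is an immersed submanifold whose
tangent space at a point $w$ is $Ew$. Thus $f\in\Refa(E)$ exactly when the
vector field $w\mapsto fw$ is tangent to every orbit. If two vector fields are
tangent to an immersed submanifold, so is their bracket
\cite[Corollary~8.32]{Lee}, and the bracket of $w\mapsto fw$ and $w\mapsto gw$
is $w\mapsto-[f,g]w$. This proves Theorem~\ref{thm:main} again. In this
picture, the class of $fgv$ in $V/Ev$ is the second fundamental form of the
orbit evaluated at $(gv,fv)$. The related groups of linear maps preserving an
orbit are studied by Schwarz~\cite{Schwarz}.
\end{rem}

\subsection{Applications to almost inner derivations}

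In \cite{HC}, both Theorem~\ref{thm:main} and the next theorem are derived
from the normalizer lemma. We now show that the first implies the second by
linear algebra alone.

\begin{thm}[{\cite[Theorem~2.12]{HC}}]\label{thm:ideal}
Let $E\subseteq\End(V)$ be a linear subspace and $F\subseteq\End(V)$ a Lie
subalgebra with $[F,E]\subseteq E$. Then $F\cap\Refa(E)$ is an ideal of $F$.
\end{thm}

\begin{proof}
Let $d\in F$ and $f\in\Refa(E)$. It suffices to show that $[d,f]\in\Refa(E)$.
On $V\oplus V\oplus\mathbb C$ define
\[
D(x,y,z)=(dx,dy,z),\qquad \widehat c\,(x,y,z)=(0,cx,0)\quad(c\in\End(V)).
\]
The operators $\widehat c$ commute with one another, and
$[D,\widehat c\,]=\widehat{[d,c]}$. So
\[
M=\{\widehat c+\lambda D\mid c\in E,\ \lambda\in\mathbb C\}
\]
is a Lie algebra. Its hull contains $D$ and $\widehat f$, and therefore
contains $\widehat{[d,f]}$ by Theorem~\ref{thm:main}. Evaluating at $(v,0,1)$,
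we find $c\in E$ and $\lambda\in\mathbb C$ with
\[
(0,[d,f]v,0)=(\lambda dv,\,cv,\,\lambda).
\]
The middle coordinate gives $[d,f]v\in Ev$.
\end{proof}

Take $F=\Der(L)$ and $E=\Inn(L)$. Since
$[D,\operatorname{ad}x]=\operatorname{ad}D(x)$ for every derivation $D$, we
obtain the following.

\begin{thm}[\cite{SV}]
For every Lie algebra $L$, the space $\AID(L)$ is an ideal of $\Der(L)$.
\end{thm}

The version for an arbitrary algebra $A$ in \cite[Theorem~2.15]{HC} follows in
the same way, with $E$ the ideal of $\Der(A)$ formed by the inner derivations
in the sense of Schafer~\cite{Schafer}.

\begin{rem}\label{rem:p}
Theorem~\ref{thm:main} is false over every field $k$ of characteristic $p>0$.
We use the classical example of a derivation that does not preserve the
radical. Let $V=k[x]/(x^p)$, let $E$ consist of the multiplication operators,
and put $d=\frac{d}{dx}$ and $f=x\frac{d}{dx}$. Then $[d,E]\subseteq E$. The
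space $Ev$ is the ideal generated by $v$, and $f$ preserves all the ideals
$(x^j)$ of $V$, so $f\in\Refa(E)$. However, $[d,f]=d$ sends $x$ to $1$, which
is not in $Ex=(x)$.

The construction of $M$ in the proof of Theorem~\ref{thm:ideal} works over any
field. Here it gives a Lie algebra whose hull contains $D$ and $\widehat f$
but not their commutator. Hence the exponential in Lemma~\ref{lem:key} cannot
be replaced by an argument valid in all characteristics.
\end{rem}

\subsection{Applications to invertible operators}

The perturbation $A+tB$ below is taken from the proof of
\cite[Lemma~2.16]{HC}. There it is combined with a rank argument, a
decomposition of $V$ and an induction on the dimension. It suffices by itself.

\begin{thm}[{\cite[Theorem~2.17]{HC}}]\label{thm:inv}
Let $E\subseteq\End(V)$ be a linear subspace. If $\Refa(E)$ contains an
invertible operator, then so does $E$.
\end{thm}

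\begin{proof}
Let $T\in\Refa(E)$ be invertible. Replacing $E$ by $T^{-1}E$, we may assume
that every vector is fixed by some element of $E$. Choose $A\in E$ for which
the algebraic multiplicity $m$ of the eigenvalue $0$ is least, and suppose
that $m>0$. Take $x\ne0$ with $Ax=0$, and $B\in E$ with $Bx=x$. Then
$(A+tB)x=tx$, so
\[
\det(\lambda-A-tB)=(\lambda-t)\,q_t(\lambda),
\]
where $q_t$ is the characteristic polynomial of $A+tB$ on $V/\mathbb Cx$. The
coefficient of $\lambda^{m-1}$ in $q_t$ is a polynomial in $t$. It is nonzero
at $t=0$, hence also at some $t\ne0$. For this $t$, the eigenvalue $0$ of
$A+tB$ has multiplicity less than $m$, a contradiction. So $m=0$ and $A$ is
invertible.
\end{proof}

With $E$ the space of derivations, Theorem~\ref{thm:inv} becomes the following
statement.

\begin{thm}[{\cite[Theorem~2.18]{HC}}]
An algebra with an invertible local derivation has an invertible derivation.
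\end{thm}

\end{document}
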